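\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{LST}{Lawson's Suspension Theorem}
\newtheorem*{HLT}{Hrushovski--Loeser Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\R{\mathbf{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\sA{\mathsf{A}}
\def\an{\mathrm{an}}
\def\bx{\mathbf{x}}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
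\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{Trop}

\begin{document}

\title{Tropicalizations of spaces of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topology of Berkovich analytifications of Chow varieties. We show that passing from a cycle to its cone is a homotopy equivalence in each degree, a nonarchimedean form of Lawson's suspension theorem that requires no stabilization. We then map the homotopy groups of the analytic space of cycles on a scheme to the tropical homology of each of its tropicalizations. This map is an isomorphism, with integer coefficients and in every characteristic, for all toric varieties and for all closed subschemes of toric varieties that meet each orbit in a linear space.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a possibly trivial nonarchimedean valuation, and let $X$ be a closed subscheme of a toric variety over $K$. By theorems of Payne \cite{Pay09} and of Foster, Gross, and Payne \cite{FGP14}, the tropicalizations of $X$ recover its space of points: the analytification $X^\an$ is their inverse limit. Here we ask what they recover of the spaces of subvarieties of $X$.

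When $X$ is projective, its effective cycles of dimension $p$ and degree $d$ are parametrized by the Chow variety $C_{p,d}(X)$. These varieties are usually reducible and very singular. Our first result shows that their analytifications nevertheless behave simply.

\begin{theorem} \label{thm:suspension}
Let $X$ be a closed subscheme of $\PP^m$, and let $\Sigma X \subset \PP^{m+1}$ be the projective cone over $X$. For all $p, d \geq 0$, the map
\[
C_{p,d}(X)^\an \rightarrow C_{p+1,d}(\Sigma X)^\an
\]
taking a cycle to its cone is a homotopy equivalence.
\end{theorem}

\noindent The corresponding statement for complex analytic spaces is false, since points of $\PP^1$ and lines in $\PP^2$ are parametrized by spaces of different homotopy types. It becomes true only after group completion, by the theorem that founded the homotopy theory of algebraic cycles \cite{Law89}.

\begin{LST}
For a complex projective variety $X$, taking cones is a homotopy equivalence from the topological group of $p$-cycles on $X$ to the topological group of $(p+1)$-cycles on $\Sigma X$.
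\end{LST}

We also form a group completion. The disjoint union $C_p(X)$ of the $C_{p,d}(X)$ is a monoid under addition. Let $BC_p(X)^\an$ be the homotopy colimit of the simplicial space $n \mapsto (C_p(X)^n)^\an$ obtained from its nerve, and set
\[
\cZ_p(X) = \Omega B C_p(X)^\an \mbox{ \ and \ } L_{p,q}(X) = \pi_{q-p} \big( \cZ_p(X) \big).
\]
In Section~\ref{sec:groups} we extend the definition of $L_{p,q}$ to all separated schemes of finite type, and show that these groups have long exact localization sequences. For projective $X$ they interpolate between two familiar invariants: $L_{p,p}(X)$ is the group of $p$-cycles modulo algebraic equivalence, and $L_{0,q}(X)$ is the singular homology of $X^\an$.

Our main result compares these groups with the tropical homology groups $H_{p,q}$ of Itenberg, Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ19}, which we always take with integer coefficients and closed supports. Call a closed subvariety of a torus \emph{linear} if, in some system of monomial coordinates, it is the intersection of $\G_m^n$ with an affine linear subspace of $\A^n$. We allow the empty set.

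\begin{theorem} \label{thm:main}
For each closed embedding $\iota$ of $X$ in a toric variety there are homomorphisms
\[
\tau_\iota : L_{p,q}(X) \rightarrow H_{p,q}\big(\trop(X,\iota)\big),
\]
compatible with morphisms of embeddings, that take the class of a cycle to the class of its tropicalization when $p = q$. They have the following properties.
\begin{enumerate}
\item If the reduced intersection of $\iota(X)$ with each torus orbit is linear, then $\tau_\iota$ is an isomorphism for all $p$ and $q$.
\item If $X$ is any projective scheme, then $L_{0,q}(X)$ maps isomorphically to $\varprojlim_\iota H_{0,q}(\trop(X,\iota))$ for all $q$.
\end{enumerate}
\end{theorem}

\noindent Part (2) is the form that the limit theorem of \cite{FGP14} takes for zero-cycles. Part (1) treats cycles of every dimension. It applies to arbitrary toric varieties, to linear spaces and complements of hyperplane arrangements, and to wonderful compactifications such as $\overline M_{0,n}$. Linearity is the algebraic counterpart of tropical smoothness, in that a subvariety of a torus over a trivially valued field whose tropicalization is a matroid fan with weight one must be linear \cite{KP11}.

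One may read part (1) as a lifting theorem with parameters. An effective tropical cycle need not come from an effective algebraic cycle, and the space of its lifts can have arbitrary singularities \cite{KP11}. Even so, each tropical homology class is swept out by a family of algebraic cycles, and this family is unique up to homotopy. For toric varieties we obtain a complete description in terms of the fan.

\begin{corollary} \label{cor:toric}
Let $Y$ be the toric variety of a fan $\Delta$ in $N_\RR$. Then $L_{p,q}(Y)$ is the homology in degree $q$ of the cellular complex with terms
\[
\bigoplus_{\sigma \in \Delta, \ \operatorname{codim} \sigma = q} {\textstyle \bigwedge^p} \big( N / (N \cap \operatorname{span} \sigma) \big).
\]
If $Y$ is projective, then $\cZ_p(Y)$ is weakly equivalent to the product of the Eilenberg--MacLane spaces $K(L_{p,q}(Y), q-p)$ for $q \geq p$.
\end{corollary}

\noindent The higher homotopy groups here can be nonzero, although $Y^\an$ is contractible; see Example~\ref{ex:cube}. When $K$ is $\C$ with the trivial valuation, the rational cohomology of the analytification of a projective variety is the weight zero part of its usual cohomology \cite{Ber00}. Through the group completion theorem, the corollary therefore determines the weight zero part of the stable homology of the Chow varieties of any complex projective toric variety.

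Our proof of Theorem~\ref{thm:suspension} does not move cycles into general position, as Lawson's does. Cones are exactly the cycles fixed by a certain unipotent group, and we show that such a fixed locus carries the whole homotopy type of the analytification. Additive group actions were applied to other invariants of Chow varieties by Horrocks \cite{Hor69} and Hu \cite{Hu13}, and the homotopies that we use are of the kind introduced by Berkovich \cite[Chapters~5--6]{Ber90}. The localization sequence follows the model of Lima-Filho \cite{LF92} and Suslin and Voevodsky \cite{SV00}, with descent along envelopes as in \cite{GS96}. No resolution of singularities is needed.

Other approaches to cycles over general fields give different information. Friedlander's theory \cite{Fri91} uses \'etale homotopy types of Chow varieties, completed away from the characteristic. Ayoub and Barbieri-Viale \cite{AB09} and Vezzani \cite{Vez19} construct realizations of motives with rational coefficients that are close in spirit to the functor $\sA$ of Section~\ref{sec:groups}. On the tropical side, classes of individual cycles, which make up the case $p = q$ of our map, are studied in \cite{MZ14, Liu20, GS23}, and Mikami \cite{Mik20} compares tropical cohomology over trivially valued fields with Chow groups. As far as we know, the groups $H_{p,q}$ with $q > p > 0$ have not previously been related to the topology of analytic spaces of cycles.

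\section{Preliminaries}

All schemes are separated and of finite type over $K$, except for disjoint unions such as $C_p(X)$ and base changes to larger fields. We write $\cH(x)$ for the completed residue field of a point $x$ of an analytification. A universal homeomorphism of schemes induces a homeomorphism of analytifications, as does a finite purely inseparable extension of the ground field. We use the following results from \cite[\S 14.2]{HL16}, the second of which depends on $K$ being algebraically closed.

\begin{HLT}
Let $S$ and $S'$ be projective schemes, and let $V \subset S^\an$ and $V' \subset S'^{\,\an}$ be semialgebraic subsets. Then $V$ is homotopy equivalent to a finite simplicial complex, and the preimage of $V \times V'$ in $(S \times S')^\an$ maps to $V \times V'$ by a homotopy equivalence.
\end{HLT}

\noindent In particular, the sheaf cohomology and singular cohomology of $S^\an$ agree and are finitely generated.

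For $X \subset \PP^m$, we take $C_{p,d}(X)$ to be the reduced projective scheme of Chow forms; see \cite[\S 1]{Fri91} and \cite[Chapter~I]{Kol96}. Its points over a perfect field $E \supset K$ are the effective $p$-cycles of degree $d$ on $X_E$. Addition of cycles is multiplication of Chow forms, so it is a morphism, and Chow forms are compatible with specialization of cycles. The group completion of $\pi_0(C_p(X))$ is the group of $p$-cycles modulo algebraic equivalence.

Our toric notation follows \cite{FGP14}. The toric variety $Y_\Delta$ has character lattice $M$ and invariant affine open subsets $U_\sigma$, and $\R = \RR \cup \{+\infty\}$. The tropicalization map $\trop: Y_\Delta^\an \rightarrow N_\R(\Delta)$ is proper and takes $U_\sigma^\an$ onto the open subset $N_\R(\sigma)$. The target is a disjoint union of vector spaces $N_\RR / \operatorname{span} \sigma$, one for each orbit, which we call its strata. If $\iota: X \hookrightarrow Y_\Delta$ is a closed embedding, then $P = \trop(X, \iota)$ is closed and meets each stratum in a finite union of rational polyhedra of dimension at most $\dim X$. A morphism of embeddings is an equivariant morphism of the ambient toric varieties that commutes with the embeddings of $X$.

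We use the description of tropical homology by sheaves \cite{GS23}. Let $\Omega^p$ be the subsheaf of the constant sheaf $\bigwedge^p M$ on $N_\R(\Delta)$ whose stalks on the stratum of $\sigma$ are $\bigwedge^p (M \cap \sigma^\perp)$. Let $\cF^p = \cF^p_P$ be the quotient of $\Omega^p|_P$ by the sections that vanish on the tangent spaces of all polyhedra in their domain. Then
\[
H_{p,q}(P) = H_q \big( \RHom( R\Gamma_c(P, \cF^p), \Z) \big).
\]
For $p = 0$ this is ordinary Borel--Moore homology. If the closure of a polyhedron meets another stratum, then it does so in the projection of the polyhedron \cite[\S 3]{OR13}. Hence the restriction of $\cF^p$ to a stratum depends only on the part of $P$ in that stratum, and a closed union of strata gives rise to a long exact sequence in tropical homology.

Let $L$ be a complete extension of $K$ and let $Z \subset X_L$ be a closed subscheme of dimension at most $p$, with $p$-dimensional fundamental cycle $[Z]$. The $p$-dimensional cells of $\trop(Z) \subset P$ carry the usual tropical multiplicities. They are balanced, so they define a homomorphism
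\[
\langle [Z], \ \cdot \ \rangle : H^p_c(Q, \cF^p) \rightarrow \Z
\]
for each closed polyhedral subset $Q \subset P$ of dimension at most $p$ containing $\trop(Z)$ \cite{MZ14, GS23}. This pairing is additive in the cycle and unchanged by extension of $L$.

We recall the analytic meaning of the multiplicities \cite[\S 4]{BPR16}, \cite[\S 7]{Gub16}. A tuple $u = (u_1, \ldots, u_p)$ in $M \cap \sigma^\perp$ defines maps $\bx^u : U_\sigma \rightarrow \G_m^p$ and $u: N_\R(\sigma) \rightarrow \RR^p$. For $y \in \RR^p$, let $\eta_y \in (\G_{m,L}^p)^\an$ be the Gauss point with tropicalization $y$. If $y$ lies outside a suitable finite union of hyperplanes, then each point $w$ of $\trop(Z)$ over $y$ is in the interior of a $p$-dimensional cell, and
\begin{equation} \label{eq:degree}
m(w) \cdot | \det\nolimits_w (u) | = \sum_{z} \deg_z (\bx^u).
\end{equation}
Here $m(w)$ is the multiplicity of the cell and $\det_w(u)$ is the determinant of $u$ on its lattice of integral tangent vectors. The sum is over the points $z \in Z^\an$ lying over $\eta_y$ with $\trop(z) = w$, and $\deg_z$ is the dimension over $\cH(\eta_y)$ of the local ring of the fiber at $z$.

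\section{Suspensions of Chow varieties}

We now prove Theorem~\ref{thm:suspension}. It is a case of the following statement about group actions.

\begin{proposition} \label{prop:unipotent}
Let a smooth connected unipotent group $G$ act on a projective scheme $W$. Then the inclusion $(W^G)^\an \hookrightarrow W^\an$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
If $G$ is nontrivial, it has a normal subgroup isomorphic to $\G_a$, and the quotient acts on the fixed locus of this subgroup. By induction, we may assume $G = \G_a = \Spec K[t]$.

For $x \in W^\an$ and $r \geq 0$, consider the point of $(\G_a \times W)^\an$ given by the seminorm
\[
\textstyle \sum f_i t^i \mapsto \max_i |f_i(x)| r^i,
\]
and let $h(x,r) \in W^\an$ be its image under the action. Then $h$ is continuous and $h(x,0) = x$. Addition takes the Gauss point of $\G_a^2$ with radii $(r,r')$ to the Gauss point of $\G_a$ with radius $\max(r,r')$, so
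\[
h(h(x,r),r') = h(x, \max(r,r')).
\]
It follows that the compact sets $W_r = \{ x : h(x,r) = x \}$ decrease as $r$ grows, and that $h$ restricts to a strong deformation retraction of $W^\an$ onto each of them.

We claim that $\bigcap_r W_r = (W^G)^\an$. Points of $(W^G)^\an$ clearly lie in every $W_r$. Conversely, any $x \in W^\an$ determines an $\cH(x)$-point of $W$. Its orbit map extends to a morphism $\PP^1_{\cH(x)} \rightarrow W_{\cH(x)}$ that takes $\infty$ to a fixed point. The Gauss points of radius $r$ converge to $\infty$ in the analytic projective line, so $h(x,r)$ converges to a point of $(W^G)^\an$. If $x$ is in every $W_r$, then this limit is $x$, which proves the claim.

Let $B$ be a finite simplicial complex. Any map or homotopy into $B$ from a closed subset of a compact Hausdorff space extends to a neighborhood. Therefore restriction gives bijections on homotopy classes of maps
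\[
[W^\an, B] \xrightarrow{\ \sim \ } \varinjlim_r \, [W_r, B] \xrightarrow{\ \sim \ } [(W^G)^\an, B].
\]
Both $W^\an$ and $(W^G)^\an$ are homotopy equivalent to finite complexes, so the proposition follows from the Yoneda lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
Let $v = [0: \cdots : 0: 1]$ be the vertex of the cone. The Pl\"ucker coordinates of the projection of a linear space from $v$ are linear functions of the Pl\"ucker coordinates of that space. So the Chow form of the cone over a cycle is obtained from the Chow form of the cycle by a linear substitution, and taking cones is a morphism of Chow varieties. It is injective on geometric points.

Let $G \cong \G_a^{m+1}$ be the group of automorphisms
\[
[x_0 : \cdots : x_m : y] \mapsto [x_0 : \cdots : x_m : y + a_0 x_0 + \cdots + a_m x_m].
\]
It acts on $\Sigma X$ and hence on $C_{p+1,d}(\Sigma X)$. Its orbits in $\Sigma X \smallsetminus v$ are the fibers of the projection to $X$. Since $G$ is connected, a cycle is fixed if and only if each of its components is invariant, that is, if and only if it is a cone. Thus $C_{p,d}(X)$ maps by a universal homeomorphism onto the fixed locus, and Proposition~\ref{prop:unipotent} applies.
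\end{proof}

\begin{remark}
Suppose a smooth connected unipotent group acts linearly on $X \subset \PP^m$ with finitely many orbits, as happens for projective spaces, flag varieties, and Schubert varieties. Then only finitely many cycles of each degree are fixed. By Proposition~\ref{prop:unipotent}, every connected component of every $C_{p,d}(X)^\an$ is contractible.
\end{remark}

\section{Homotopy groups of spaces of cycles} \label{sec:groups}

Toric varieties need not be projective, and neither are their orbits. To work with cycles on such schemes we use the families that they form over projective parameter spaces. The point of this section is that the topology of these families can be controlled by looking only at cycles over perfect fields.

Let $\cP$ be the category of projective schemes over $K$, and write $\Z[S]$ for the free abelian presheaf on $S \in \cP$. For a complex $F$ of abelian presheaves on $\cP$, set
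\[
\sA(F) = F \otimes^{\mathbf{L}}_{\cP} C_*( ( \, \cdot \, )^\an),
\]
where $C_*$ denotes singular chains. Concretely, one resolves $F$ by direct sums of presheaves $\Z[S]$, replaces each $\Z[S]$ by $C_*(S^\an)$, and takes the total complex. For a perfect field $E \supset K$, the \emph{stalk} $F(E)$ is the direct limit of the groups $F(S)$ over the $K$-morphisms $\Spec E \rightarrow S$ with $S$ in $\cP$. This limit is filtered, so taking stalks is exact, and the stalk of $\Z[S]$ is the free abelian group on $S(E)$.

\begin{proposition} \label{prop:stalks}
If all stalks of a presheaf $F$ vanish, then $\sA(F)$ is acyclic.
\end{proposition}

\noindent Consequently, $\sA$ takes a map of presheaves that is bijective on stalks to a quasi-isomorphism. It takes a three term complex that is short exact on stalks to an exact triangle.

\begin{proof}
Call a presheaf \emph{negligible} if its stalks vanish. Call a finite family of maps $S_i \rightarrow S$ in $\cP$ an \emph{envelope} if it is jointly surjective on points over every perfect field. Its augmented \v Cech complex is
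\[
\check C = \Big( \cdots \rightarrow \bigoplus_{i,j} \Z[S_i \times_S S_j] \rightarrow \bigoplus_i \Z[S_i] \rightarrow \Z[S] \Big),
\]
with $\Z[S]$ in degree zero. The stalks of $\check C$ are exact, so its homology presheaves are negligible.

We first check that $\sA(\check C)$ is acyclic. Its homology is finitely generated in each degree, so it is enough to check that the analytified \v Cech nerve of $S' = \coprod S_i \rightarrow S$ satisfies descent for sheaf cohomology. By proper base change for compact Hausdorff spaces, this can be done over one point $x \in S^\an$ at a time. The fiber over $x$ is the analytified \v Cech nerve of $S'_{\cH(x)} \rightarrow \Spec \cH(x)$. This morphism has a section after a finite purely inseparable extension of $\cH(x)$, which does not change any of the topological spaces. The section gives an extra degeneracy, and descent follows.

Next, each section $a \in F(S)$ of a negligible presheaf vanishes on an envelope. Indeed, let $V \subset S$ be closed and irreducible, and let $E$ be the perfect closure of its function field. Since $F(E) = 0$, the map $\Spec E \rightarrow S$ factors through some $S_1 \rightarrow S$ on which $a$ vanishes. The closure of the image of $\Spec E$ in $S_1$ maps to $V$ by a universal homeomorphism over a dense open subset, so all points of this open subset over perfect fields lift to $S_1$. Noetherian induction produces the envelope. Hence every negligible presheaf is a quotient, with negligible kernel, of a direct sum of presheaves of the form $H_0(\check C)$.

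Now suppose that $H_i \sA$ vanishes on all negligible presheaves for $i < k$, as it does when $k = 0$. The spectral sequence with terms $H_i \sA(H_j \check C)$ converges to zero, so $H_k \sA(H_0 \check C) = 0$. The long exact sequence of the presentation just found shows that $H_k \sA(F) = 0$ for all negligible $F$. The proposition follows by induction on $k$.
\end{proof}

Let $C$ be a commutative monoid scheme that is a disjoint union of projective schemes. We write $C^+$ for the presheaf taking $S$ to the group completion of $C(S)$, and define $BC^\an$ as in the introduction.

\begin{proposition} \label{prop:homotopy}
The space $BC^\an$ is weakly equivalent to a connected simplicial abelian group, and $\pi_{k+1}(BC^\an) \cong H_k \sA(C^+)$, naturally in $C$. If $C$ is a group, then this is also $\pi_k(C^\an)$.
\end{proposition}

\begin{proof}
Extend $S \mapsto S^\an$ by homotopy colimits to a functor $F \mapsto |F|$ from simplicial presheaves on $\cP$ to spaces. It preserves finite products of representable presheaves, by the Hrushovski--Loeser Theorem. It therefore preserves all finite products, since these distribute over homotopy colimits. Up to weak equivalence, simplicial abelian groups are product preserving functors from the opposite of the category of lattices to spaces \cite[\S\S 5.5.8--5.5.9]{Lur09}. So $| \cdot |$ takes simplicial abelian presheaves to simplicial abelian groups. Being a left adjoint, it does so compatibly with homotopy colimits and free objects. It thus takes $\Z[S]$ to $C_*(S^\an)$ and agrees with $\sA$, that is, $\pi_k |F| = H_k \sA(F)$.

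Each $C^n$ is a filtered union of representable presheaves, so $|C^n| = (C^n)^\an$. This gives the last assertion, and shows that $| \cdot |$ takes the nerve of $C$ to $BC^\an$. The nerve of a commutative monoid is weakly equivalent to the nerve of its group completion. Hence $BC^\an$ is equivalent to the simplicial abelian group corresponding to $\sA(C^+)[1]$.
\end{proof}

Let $X$ be any scheme and let $S \in \cP$. A closed subscheme of $X \times S$ is \emph{admissible} if its fibers over $S$ have dimension at most $p$. A \emph{family of $p$-cycles} over $S$ is a rule $\alpha$ that assigns a $p$-cycle $\alpha_s$ on $X_E$ to each point $s \in S(E)$ over a perfect field, compatibly with field extensions, such that:
\begin{itemize}
\item there is an admissible $W$ with $\alpha_s$ supported in $W_s$ for all $s$, and
\item after pullback along some surjection $S' \rightarrow S$ in $\cP$, the rule is an integer combination of rules $s \mapsto [Z_s]$, with $Z \subset X \times S'$ admissible and flat over $S'$.
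\end{itemize}
These families form an abelian presheaf $z_p(X)$ on $\cP$, a variant of the presheaves of relative cycles in \cite{SV00}. We set $z_p(X) = 0$ for $p < 0$, and define
\[
L_{p,q}(X) = H_{q-p} \, \sA(z_p(X)).
\]

\begin{lemma} \label{lem:cycles}
The stalk of $z_p(X)$ at a perfect field $E$ is the group of $p$-cycles on $X_E$. If $X$ is projective, then $L_{p,q}(X) \cong \pi_{q-p}(\cZ_p(X))$.
\end{lemma}

\begin{proof}
Evaluation maps the stalk to the group of cycles. A subvariety of $X_E$ is defined over a finitely generated subfield, so it spreads out over a projective variety $S$. After blowing up $S$, its strict transform is flat \cite{RG71}, and then it is admissible. Hence evaluation is surjective. For a flat admissible subscheme over a discrete valuation ring, the cycle of the special fiber depends only on the cycle of the generic fiber, and does so additively \cite[\S 20.3]{Ful98}. Since specializations lift along $S' \rightarrow S$, a family that vanishes at a point of $S$ vanishes on the closure of that point. Hence evaluation is injective.

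Suppose $X$ is projective. The tautological rule on $C_{p,d}(X)$ is supported on the incidence variety, which is admissible. Spreading out and flattening its values at the generic points gives a surjection $S' \rightarrow C_{p,d}(X)$ and a combination of flat families that agrees with it at the generic points of $S'$. The two agree everywhere, because Chow forms are compatible with specialization. So the tautological rule is a family, and it defines a map $C_p(X)^+ \rightarrow z_p(X)$ that is bijective on stalks. Now apply Propositions~\ref{prop:stalks} and \ref{prop:homotopy}.
\end{proof}

\begin{proposition} \label{prop:formal}
Let $X$ be a scheme.
\begin{enumerate}
\item If $X' \subset X$ is closed, with complement $X''$, there is a long exact sequence
\[
\cdots \rightarrow L_{p,q}(X') \rightarrow L_{p,q}(X) \rightarrow L_{p,q}(X'') \rightarrow L_{p,q-1}(X') \rightarrow \cdots.
\]
\item Pullback of cycles gives isomorphisms $L_{p,q}(X) \cong L_{p+1,q+1}(X \times \A^1)$ for all integers $p$ and $q$.
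\end{enumerate}
\end{proposition}

\begin{proof}
The complex $z_p(X') \rightarrow z_p(X) \rightarrow z_p(X'')$ is short exact on stalks, by Lemma~\ref{lem:cycles}. This gives (1).

For (2), first let $X$ be projective, and consider the line bundle $\Sigma X \smallsetminus v \rightarrow X$. If $p \geq 0$, then Theorem~\ref{thm:suspension} and the Hrushovski--Loeser Theorem show that taking cones is a homotopy equivalence on each term of the analytified nerves. So it induces isomorphisms $L_{p,q}(X) \cong L_{p+1,q+1}(\Sigma X)$. The vertex supports no cycles of dimension $p+1$. Hence, by (1), pullback gives isomorphisms
\[
L_{p,q}(X) \cong L_{p+1,q+1}(\Sigma X \smallsetminus v).
\]
This holds for $p = -1$ as well. Indeed, the only zero-cycles on $\Sigma X$ fixed by the group in the proof of Theorem~\ref{thm:suspension} are the multiples of $v$. So $L_{0,*}(v) \cong L_{0,*}(\Sigma X)$ by Proposition~\ref{prop:unipotent}, and both sides vanish.

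If $X \subset \A^m$ is affine, apply this to its closure in $\PP^m$ and to its boundary. The line bundle is trivial over $X$, so (2) follows from (1) and the five lemma. The general case follows in the same way, by noetherian induction.
\end{proof}

We close this section with two cases that can be computed for general projective varieties. The first is an analogue of the Dold--Thom theorem. Symmetric powers of skeletons are treated by other means in \cite{BM19}.

\begin{proposition} \label{prop:points}
If $X$ is projective, then $L_{0,q}(X) \cong H_q(X^\an, \Z)$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the fiber of $(X^d)^\an \rightarrow (X^\an)^d$ over $(x_1, \ldots, x_d)$. It is the intersection of the preimages of the sets $V_1 \times \cdots \times V_d$, where $V_i$ runs over the compact semialgebraic neighborhoods of $x_i$. By the Hrushovski--Loeser Theorem and continuity of \v Cech cohomology, $\Phi$ has the integral \v Cech cohomology of a point. So does the quotient of $\Phi$ by any finite group \cite[\S III.7]{Bre72}.

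The morphism $X^d / \mathfrak{S}_d \rightarrow C_{0,d}(X)$ is a universal homeomorphism. We therefore have a map of compact Hausdorff spaces
\[
C_{0,d}(X)^\an = (X^d)^\an / \mathfrak{S}_d \rightarrow (X^\an)^d / \mathfrak{S}_d
\]
whose fibers are such quotients. It is an isomorphism on cohomology, by the Vietoris--Begle theorem, and hence on homology, since both spaces are homotopy equivalent to finite complexes. These maps commute with addition. They induce a homology isomorphism from $BC_0(X)^\an$ to the classifying space of the monoid $\coprod_d (X^\an)^d / \mathfrak{S}_d$. Both are connected $H$-spaces, so this is a weak equivalence. The homotopy groups of the target are the homology groups of $X^\an$, shifted by one \cite{DT58}.
\end{proof}

\begin{proposition} \label{prop:divisors}
Let $X$ be smooth, projective, and connected of dimension $n \geq 1$, and let $t$ be the toric rank of the reduction of its Picard variety. Then $L_{n-1,n-1}(X) = \NS(X)$ and $L_{n-1,n}(X) \cong \Z^t$, and $L_{n-1,q}(X)$ vanishes for all other $q$.
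\end{proposition}

\begin{proof}
By Fujita's vanishing theorem, there is an ample class $H$ such that each line bundle whose class is $H$ plus a nef class has a nonzero section and no higher cohomology. Let $\Div'$ and $\Pic'$ be the parts of the scheme of effective divisors and of the Picard scheme that lie over these classes, each with a zero element adjoined. These are monoids, and $\Div' \rightarrow \Pic'$ is a projective bundle over each component.

The fibers of the induced maps on the terms of the analytified nerves are analytifications of products of projective spaces, which are contractible \cite[\S 6.1]{Ber90}. So $B(\Div')^\an \rightarrow B(\Pic')^\an$ is a homology isomorphism of connected $H$-spaces, and hence a weak equivalence. The maps $(\Div')^+ \rightarrow z_{n-1}(X)$ and $(\Pic')^+ \rightarrow \Pic$ are bijective on stalks. By Propositions~\ref{prop:stalks} and \ref{prop:homotopy}, it follows that $L_{n-1,n-1+k}(X) \cong \pi_k(\Pic^\an)$. Each component of $\Pic^\an$ is homotopy equivalent to $(S^1)^t$ \cite[\S 6.5]{Ber90}.
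\end{proof}

\section[Proof of Theorem~1.2]{Proof of Theorem~\ref{thm:main}}

Fix a closed embedding $\iota : X \hookrightarrow Y_\Delta$, and let $P = \trop(X,\iota)$. We begin by showing that tropical cycles vary continuously in families, in a sense suited to integral homology.

For $S \in \cP$ and $W \subset X \times S$ admissible, let $Q_W$ be the image of $W^\an$ in $P \times S^\an$. It is closed, because the map from $(X \times S)^\an$ is proper. The fiber of the projection $\pi: Q_W \rightarrow S^\an$ over $s$ is $Q_s = \trop(W_{\cH(s)})$, a polyhedral set of dimension at most $p$. We also write $\cF^p$ for the pullback of this sheaf to $Q_W$. Then $R^i \pi_! \cF^p$ has stalks $H^i_c(Q_s, \cF^p)$, and vanishes for $i > p$. If $\alpha$ is a family of $p$-cycles over $S$, we write $\alpha_s$ for its value over a completed algebraic closure of $\cH(s)$.

\begin{proposition} \label{prop:trace}
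Let $\alpha$ be a family of $p$-cycles over $S$, supported in $W$. There is a morphism of sheaves $R^p \pi_! \cF^p \rightarrow \Z$ on $S^\an$ whose stalk at each $s$ is $\langle \alpha_s, \ \cdot \ \rangle$.
\end{proposition}

\begin{proof}
We must show that $s \mapsto \langle \alpha_s, c_s \rangle$ is locally constant for each local section $c$ of $R^p \pi_! \cF^p$. A surjection $S' \rightarrow S$ in $\cP$ induces a quotient map of analytifications, so we may pull back to $S'$. We may also enlarge $W$, since the restriction maps on $R^p \pi_! \cF^p$ are surjective and compatible with the pairings. By linearity, we may then assume that $\alpha_s = [Z_s]$, where $Z \subset W$ is flat over $S$. Fix $s$. It suffices to treat a collection of sections whose germs generate the stalk at $s$.

Decompose $Q_s$ into finitely many relatively open polyhedra on which $\cF^p$ is constant, such that those of dimension $p$ are open in $Q_s$. The others have smaller dimension, so $H^p_c(Q_s, \cF^p)$ is generated by the groups $H^p_c(\gamma, \cF^p)$ of the $p$-dimensional cells $\gamma$. Say $\gamma$ lies in the stratum of $\sigma$. Its group is generated by the products of the orientation class with the forms $u_1 \wedge \cdots \wedge u_p$, for $u_i \in M \cap \sigma^\perp$. We need only those for which $u$ is injective on $\gamma$. To see this, write $u_i = (u_i + u_i') - u_i'$, with the $u_i'$ general, and expand the wedge product.

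Given such a $u$, choose $w \in \gamma$ and a compact neighborhood $B$ of $w$ in $N_\R(\sigma)$ with $Q_s \cap B \subset \gamma$. The compact set $Q_W \cap (\partial B \times S^\an)$ has no point over $(u(w), s) \in \RR^p \times S^\an$. So it has no point over some open neighborhood $O \times O'$, where $O$ is a ball. The part of $Q_W$ that lies in $B \times S^\an$ and over $O \times O'$ is therefore open in $Q_W$ and proper over $O \times O'$. Pull back the generator of $H^p_c(O, \Z)$ to this set, multiply by $u_1 \wedge \cdots \wedge u_p$, and extend by zero. The result is a section $c$ of $R^p \pi_! \cF^p$ over $O'$ whose germ at $s$ is the chosen generator, up to sign.

Let $g = (\bx^u, \mathrm{id})$ be the map from $Z \cap (U_\sigma \times S)$ to $\G_m^p \times S$. For $(y, s') \in O \times O'$, let $\eta(y,s') \in (\G_m^p \times S)^\an$ be the Gauss point $\eta_y$ of the fiber over $s'$. It depends continuously on $(y,s')$. Set
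\[
d(y,s') = \sum_z \deg_z (g),
\]
where $z$ runs over the points above $\eta(y,s')$ that tropicalize into $B$. For fixed $s'$ and general $y \in O$, the integer $\langle [Z_{s'}], c_{s'} \rangle$ is the sum of the left hand sides of \eqref{eq:degree} over the points of $\trop(Z_{s'}) \cap B$ above $y$. Hence it equals $d(y,s')$.

It remains to show that $d$ is constant near $(u(w),s)$. The point $\eta = \eta(u(w),s)$ lies over the generic point of a fiber of $\G_m^p \times S \rightarrow S$. At every point above this generic point, $g$ is quasifinite because $Z$ is admissible, and flat by the fiberwise criterion for flatness. So $g^\an$ has finitely many points above $\eta$, and is finite and flat near each of them \cite[\S\S 3.1--3.2]{Ber93}. None of them tropicalizes into $\partial B$, and the preimage of $B$ in $Z^\an$ is compact. Thus, over a small open neighborhood of $\eta$, the preimage of $B$ is open in $Z^\an$ and is finite and flat. Its degree is locally constant, as required.
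\end{proof}

We now construct $\tau_\iota$. We work in derived $\infty$-categories, so that the following operations are functorial. Let $D = R\Gamma_c(P, \cF^p)$, and set
\[
\cG_W = R\pi_! \cF^p [p] \mbox{ \ and \ } \cK_X(S) = \varinjlim_W \RHom_{S^\an}(\cG_W, \Z),
\]
where $W$ runs over the admissible subschemes of $X \times S$. The formation of $Q_W$, and hence of $\cG_W$, commutes with pullback in $S$. So $\cK_X$ is a presheaf of complexes on $\cP$. Since $\cG_W$ has no cohomology in positive degrees, $\cK_X$ has none in negative degrees, and
\[
H^0 \cK_X(S) = \varinjlim_W \Hom(R^p \pi_! \cF^p, \Z).
\]
A map to $\cK_X$ from a presheaf in degree zero is therefore the same thing, up to contractible choice, as a map to $H^0 \cK_X$. Proposition~\ref{prop:trace} gives such a map from $z_p(X)$. Restriction from $P \times S^\an$ to $Q_W$ maps the constant complex $D[p]$ to $\cG_W$, so we obtain maps of presheaves
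\[
z_p(X)(S) \rightarrow \cK_X(S) \rightarrow \RHom \big( C_*(S^\an), \RHom(D[p], \Z) \big).
\]
By adjunction, their composite is a map $\sA(z_p(X)) \rightarrow \RHom(D[p], \Z)$. We define $\tau_\iota$ to be the induced map on homology in degree $q - p$.

\begin{lemma} \label{lem:natural}
The maps $\tau_\iota$ take the class of a cycle on $X$ to the class of its tropicalization. They are compatible with morphisms of embeddings, and with the long exact sequences associated to a closed invariant subset of $Y_\Delta$.
\end{lemma}

\begin{proof}
The first assertion is the case $S = \Spec K$ of the construction. For the others, the second map displayed above is functorial, so we need only check compatibility on $H^0 \cK_X$. This can be done one point of $S^\an$ at a time.

A morphism of embeddings induces a proper map $\delta: P \rightarrow P'$ of tropicalizations and a pullback $\delta^{-1} \cF^p_{P'} \rightarrow \cF^p_P$. The required compatibility says that $\delta$ pushes the tropicalization of a cycle in $P$ forward to its tropicalization in $P'$. This is the Sturmfels--Tevelev formula, and it follows by applying \eqref{eq:degree} in both embeddings to characters of the second.

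Let $X'$ be the intersection of $X$ with a closed invariant subset, let $X''$ be its complement, and let $P'$ and $P''$ be their tropicalizations. Extending by zero, we have an exact sequence $0 \rightarrow \cF^p_{P''} \rightarrow \cF^p_P \rightarrow \cF^p_{P'} \rightarrow 0$. It induces maps $\cK_{X'} \rightarrow \cK_X \rightarrow \cK_{X''}$, with a nullhomotopy of the composite, lying over the exact triangle for tropical homology. The pairing with a cycle on $X'$ factors through restriction to $P'$. The pairing of a cycle on $X$ with a class supported in $P''$ is the pairing with the restriction of that cycle to $X''$. These are the two compatibilities needed on $H^0$.
\end{proof}

The last ingredient is the invariance of tropical homology under a modification of a linear space. This is known \cite[\S 5]{JRS18}, and we include the argument in our setting.

\begin{lemma} \label{lem:modification}
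Let $A \subset \A^n$ be an affine linear subspace on which the projection to $\A^{n-1}$ is injective, and let $U = A \cap (\G_m^{n-1} \times \A^1)$. Let $\widetilde P$ and $P$ be the tropicalizations of $U$ in $\G_m^{n-1} \times \A^1$ and in $\G_m^{n-1}$. Then the projection $\delta : \widetilde P \rightarrow P$ induces isomorphisms on tropical homology.
\end{lemma}

\begin{proof}
Let $P_0 \subset P$ be the tropicalization of $U \cap \{ x_n = 0 \}$. Then $\widetilde P$ is the union of the graph of a continuous piecewise linear function $\phi$ on $P$ and the segments $\{w\} \times [\phi(w), \infty]$, for $w \in P_0$. Away from $P_0$, the map $\delta$ is locally an integral affine isomorphism. For $w \in P_0$, the star of $\widetilde P$ at $\widetilde w = (w, \phi(w))$ is the Bergman fan of a hyperplane arrangement. The stars of $P$ and $P_0$ at $w$ are the Bergman fans of its deletion and restriction with respect to the last hyperplane.

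Since $\delta$ is proper, it is enough to show that $\cF^p_{P,w} \rightarrow R\Gamma(\delta^{-1}(w), \cF^p_{\widetilde P})$ is a quasi-isomorphism for $w \in P_0$. In the interior of the segment $\delta^{-1}(w)$, the sheaf is constant with stalk $\cF^p_{P_0,w} \oplus \cF^{p-1}_{P_0,w}$. Its stalk at $\infty$ is the first summand. So the cohomology of the segment is computed by the two term complex
\[
\cF^p_{\widetilde P, \widetilde w} \rightarrow \cF^{p-1}_{P_0, w}.
\]
The stalk of $\cF^\bullet$ at the origin of a Bergman fan is the Orlik--Solomon algebra of the arrangement \cite{Zha13}, and this map is the residue along the last hyperplane. By the deletion and restriction sequence \cite[\S 3.2]{OT92}, it is surjective with kernel $\cF^p_{P,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\tau_\iota$ have been constructed, and it remains to prove (1) and (2). Say that an embedded scheme is \emph{good} if $\tau_\iota$ is an isomorphism for all $p$ and $q$. This depends only on the reduced structure. By Lemma~\ref{lem:natural} and the five lemma, if two of $X$, $X'$, and $X''$ are good, for $X'$ cut out by a closed invariant subset, then so is the third. In particular, a scheme is good if its intersections with all orbits are good. So, for (1), we must show that linear subvarieties of tori are good.

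First consider $\A^n$ with the identity embedding. By Proposition~\ref{prop:formal}, the only nonzero group $L_{p,q}(\A^n)$ is $L_{n,n}(\A^n) = \Z$, generated by the fundamental cycle. On $\R^n$, the sheaf $\cF^p$ is the direct sum, over subsets $I \subset \{1, \ldots, n\}$ of size $p$, of the constant sheaves $\Z$ on the open sets where the coordinates in $I$ are finite, extended by zero. The compactly supported cohomology of $\R$ vanishes. Hence the only nonzero group $H_{p,q}(\R^n)$ is $H_{n,n}(\R^n) = \Z$, generated by the tropicalization of the fundamental cycle. So $\A^n$ is good. Its boundary is a union of tori of smaller dimension, and induction on $n$ shows that $\G_m^n$ is good.

Next, let $A \subsetneq \A^n$ be an affine linear subspace. We show that $A \cap \G_m^n$ is good, again by induction on $n$. After reordering the coordinates, the projection of $A$ to $\A^{n-1}$ is injective. Let $U$ be as in Lemma~\ref{lem:modification}. Its image in $\G_m^{n-1}$ is linear, hence good. By Lemmas~\ref{lem:natural} and \ref{lem:modification}, $U$ is also good in $\G_m^{n-1} \times \A^1$. Its intersection with the closed orbit $\G_m^{n-1} \times \{0\}$ is linear, hence good. Therefore the complement $A \cap \G_m^n$ is good, and (1) follows.

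Finally, let $X$ be projective. The diagonal is a family of zero-cycles over $X$, so it gives a map $\Z[X] \rightarrow z_0(X)$. Consider the composite
\[
H_q(X^\an, \Z) \rightarrow L_{0,q}(X) \rightarrow \varprojlim_\iota H_q(\trop(X,\iota), \Z).
\]
When $W$ is the diagonal, $Q_W$ is the graph of the tropicalization map, so this composite is induced by tropicalization. By \cite[Theorem~1.2]{FGP14}, the compact space $X^\an$ is the inverse limit of the spaces $\trop(X,\iota)$. The target is therefore the \v Cech homology of $X^\an$. This agrees with singular homology, because $X^\an$ is homotopy equivalent to a finite complex, so the composite is an isomorphism. By Proposition~\ref{prop:points}, the second map is then a surjection between isomorphic finitely generated abelian groups, and such a map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
Apply Theorem~\ref{thm:main}(1) to the identity embedding of $Y$. The stratum of a cone $\sigma$ of codimension $q$ is an open $q$-cell, on which $\cF^p$ is constant with stalk $\bigwedge^p (M \cap \sigma^\perp)$. Filtering by dimension and dualizing gives the stated complex. The last assertion holds because $\cZ_p(Y)$ is weakly equivalent to a simplicial abelian group, by Proposition~\ref{prop:homotopy}.
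\end{proof}

\begin{example} \label{ex:cube}
Let $Y$ be a complete toric threefold whose fan is combinatorially the fan over the faces of a cube. For $p = 1$, the complex in Corollary~\ref{cor:toric} is
\[
\Z^3 \rightarrow \Z^{16} \rightarrow \Z^{12},
\]
in degrees $3$, $2$, and $1$. The first map is injective, and the cokernel of the second is the Chow group of curves, whose rank is the Picard number $\rho$ \cite{FS97}. So $L_{1,2}(Y)$ has rank $\rho + 1$. For the standard cube, $Y$ is projective with $\rho = 1$, and the analytic space of one-cycles has a fundamental group of rank two. Moving one ray gives a complete threefold with no nontrivial line bundles \cite[pp.~25--26, 72]{Ful93}, for which the rank drops to one.
\end{example}

\begin{remark}
Some hypothesis is necessary in Theorem~\ref{thm:main}(1). The tropical homology of a single tropicalization is finitely generated, while curves modulo algebraic equivalence on a very general quintic threefold form a group of infinite rank \cite{Cle83}. We have not determined the kernel or the image of the map from $L_{p,q}(X)$ to $\varprojlim_\iota H_{p,q}(\trop(X,\iota))$ for general $X$ and $p > 0$. Its source is known for all smooth projective curves and surfaces, by Propositions~\ref{prop:points} and \ref{prop:divisors}, so one-cycles on threefolds are the first case in which the groups themselves remain to be computed.
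\end{remark}

\end{document}
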